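\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill\ensuremath{\boxtimes}\vspace{11pt}}

\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\title{The sizes of balanced double wedges for three colors in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call a number $\beta\in(0,1)$ \emph{universal} if, for any three masses in the plane, some double wedge contains exactly a $\beta$ fraction of each. Bereg et al.\ showed that a double wedge can halve three color classes of points, and asked which other balanced sizes are always attainable. We answer the question completely for masses and asymptotically for points:
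(a) The universal numbers are exactly $1/3$, $1/2$ and $2/3$.
(b) For these three values, any three color classes of points can be cut in proportion $\beta$, with the rounding in each class prescribed at will.
(c) If $n$ is large, $\min\{k,n-k\}\ge C\log n$, and $k/n$ is bounded away from the three values, then there are $n$ red, $n$ green and $n$ blue points in general position such that no double wedge contains exactly $k$ points of each color.
\end{abstract}

\section{Introduction}\label{section:introduction}

Suppose that we are given $n$ red, $n$ green and $n$ blue points in the plane in general position, that is, with no three on a line. A region is \emph{balanced} if the three colors are equally represented in it. Two crossing lines divide the plane into four sectors, and the union of two opposite sectors is a \emph{double wedge}. This paper is about the possible sizes of balanced double wedges.

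The ham-sandwich theorem halves two colors with one line, but a third color calls for a richer cut. Bereg, Hurtado, Kano, Korman, Lara, Seara, Silveira, Urrutia and Verbeek~\cite{source} proved that some double wedge contains exactly $k$ points of each color when $k=1$, $k=n/2$ or $k=n-1$. For points in convex position they obtained every $k$. They left open the problem of finding all the values of $k$ that work for every point set.

The case of halves has since been extended considerably. Barba, Pilz and Schnider~\cite{pizza} showed that two lines can bisect four masses, and Hubard and Karasev~\cite{HK} and Schnider~\cite{Schnider} obtained versions in higher dimensions. For two colors, arbitrary fractions can be cut off even by a convex region~\cite{islands}. The survey~\cite{survey} describes many related results.

Less is known about unequal cuts of three masses. B\'ar\'any and Matou\v{s}ek~\cite{BM} proved that any three measures on the sphere can be split in the ratio $2:1$ by a \emph{$2$-fan}, a pair of great semicircles with common endpoints. Applied to centrally symmetric measures, this gives double wedges with the fractions $2/3$ and $1/3$. A 2002 preprint of \v{Z}ivaljevi\'c~\cite{Ziv} asserts that $2$-fans achieve every ratio, which would give double wedges with every fraction. The later paper~\cite{BVZ} lists only halves and thirds as established. Our results show that the assertion of~\cite{Ziv} is false. We are not aware of an earlier counterexample for any fraction.

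\medskip

\noindent\textbf{Our contribution}. Our main result, Theorem~\ref{thm:main}, is that \emph{a double wedge can cut the fraction $\beta\in(0,1)$ from any three masses if and only if $\beta\in\{1/3,1/2,2/3\}$}.

In Section~\ref{section:positive} we treat these three fractions. For masses they follow from~\cite{BM,pizza}, and we include a short common proof. We then extend the halving theorem of~\cite{source} to thirds, to color classes of different sizes, and to arbitrary roundings.

In Section~\ref{section:negative}, the core of the paper, we rule out every other fraction. We perturb the uniform measure on the sphere and use duality to reduce the question to an elementary one about sequences of lines that turn through a fixed angle. Perturbations of a symmetric measure were recently used for other partition problems by Sober\'on and by Mart\'inez-Sandoval; see~\cite{MS}.

In Section~\ref{section:discrete} we return to points and lines. We show that, outside the ranges $\min\{k,n-k\}=O(\log n)$, the ratio $k/n$ of any value that always works must approach $1/3$, $1/2$ or $2/3$ as $n$ grows. Section~\ref{section:conclusion} discusses $2$-fans and the cases that remain open.

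\section{Halves and thirds}\label{section:positive}

We identify the plane with $\{z_3=1\}\subset\mathbb{R}^3$ and complete it, by central projection, to the projective plane $\Proj=\Sphere^2/\pm$. The origin is $o=(0,0,1)$, and $\sigma$ is the uniform probability measure on $\Proj$. For $x,y\in\Sphere^2$ put
\[
W(x,y)=\{z\in\Proj:(x\cdot z)(y\cdot z)<0\}.
\]
If $x\ne\pm y$, we call this set a double wedge, and the common point of its two boundary lines is its \emph{apex}. Thus strips, their complements and halfplanes count as double wedges with apex at infinity. For finite point sets this makes no difference. We always require the boundary lines to avoid the points of such a set.

A \emph{mass} is a Borel probability measure on the plane that vanishes on every line. We say that $\beta\in(0,1)$ is \emph{universal} if for any masses $\mu_1,\mu_2,\mu_3$ there is a double wedge $W$ with $\mu_1(W)=\mu_2(W)=\mu_3(W)=\beta$. By taking complements, $\beta$ is universal if and only if $1-\beta$ is.

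\begin{lemma}\label{lem:positive}
Let $\beta\in\{1/3,1/2,2/3\}$ and let $\mu_1,\mu_2,\mu_3$ be Borel probability measures on the plane. There are $x,y\in\Sphere^2$ such that, for $i=1,2,3$,
\begin{equation}\label{eq:weak}
\mu_i\{z:(x\cdot z)(y\cdot z)<0\}\le\beta\le\mu_i\{z:(x\cdot z)(y\cdot z)\le0\}.
\end{equation}
In particular, $\beta$ is universal.
\end{lemma}
\begin{proof}
It suffices to take $\beta=1/m$ with $m\in\{2,3\}$. Since~\eqref{eq:weak} passes to weak limits of the measures along convergent pairs $(x,y)$, we may assume that the measures have positive continuous densities with respect to $\sigma$.

Let $Y\cong SO(3)$ be the space of orthonormal pairs $(p,u)$. Rotate $u$ positively about $p$ until the line through $p$ and $u$ has swept a double wedge $W$ with $\mu_1(W)=1/m$, and let $T(p,u)$ be the final pair. The map $T$ is continuous, $T^m(p,u)=(p,-u)$, and $T^{2m}$ is the identity. The function $v=(\mu_2(W)-1/m)+\ii(\mu_3(W)-1/m)$ on $Y$ satisfies $v\circ T^m=v$ and $\sum_{j=0}^{m-1}v\circ T^j=0$.

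Suppose that $v$ has no zero. As $Y$ is connected and has finite fundamental group, $v$ has a continuous real argument $\theta$. The difference $\theta\circ T^m-\theta$ is constant, and it is zero because $T$ has finite order. Put $\zeta=e^{2\pi\ii/m}$ and $\Phi=\sum_{j=0}^{m-1}\zeta^j\,\theta\circ T^j$. For $m\le3$, a zero of $\Phi$ would make the $m$ numbers $\theta\circ T^j$ equal, which is impossible since the numbers $v\circ T^j$ add up to zero. So $\Phi$ also has a continuous argument $\Theta$. From $\Phi\circ T=\zeta^{-1}\Phi$ we see that $\Theta\circ T-\Theta$ is a nonzero constant. This contradicts the finite order of $T$.
\end{proof}

\begin{theorem}\label{thm:rounding}
Let $S$ be a set of points in general position with color classes of sizes $n_1,n_2,n_3\ge1$. Let $\beta\in\{1/3,1/2,2/3\}$ and choose $k_i\in\{\lfloor\beta n_i\rfloor,\lceil\beta n_i\rceil\}$. Then some double wedge contains exactly $k_i$ points of color $i$, for $i=1,2,3$.
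\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:positive} to the uniform measures on the three classes. Let $I_i$ points of color $i$ lie in $W(x,y)$, and let $B_i$ lie on the lines $x^\perp$ and $y^\perp$. Then $I_i\le\beta n_i\le I_i+B_i$, so $I_i\le k_i\le I_i+B_i$. Each line contains at most two points of $S$, and a small perturbation can place these on any prescribed sides of it. By perturbing first $x$ and then $y$, we can therefore add any chosen subset of the boundary points to the double wedge and leave out the others.
\end{proof}

\section{The remaining fractions}\label{section:negative}

Throughout this section $0<\beta<1/2$, $\alpha=\pi\beta$ and $c=\cos\alpha>0$. A \emph{charge} is a finite signed Borel measure on $\Proj$ whose variation vanishes on every line. For a charge $\lambda$, the value $\lambda(W(x,y))$ is continuous in $(x,y)$ by dominated convergence.

The plan is as follows. We fix two masses. If no third mass gives a counterexample, duality yields a random double wedge that is balanced for the two masses and covers the plane uniformly. In Section~\ref{subsection:outermost} we find a necessary condition on its outermost apex. In Section~\ref{subsection:chains} we turn this into a condition on a sequence of lines, and in Section~\ref{subsection:excluding} we choose the two masses so that no such sequence exists.

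\subsection{Outermost double wedges}\label{subsection:outermost}

We call a double wedge with apex $p$ \emph{tangential} if $p=o$, or if its closure contains the line through $p$ perpendicular to $op$. For $p$ at infinity, this perpendicular is the line at infinity. Let $\kappa_r$ be the uniform probability measure on the circle of radius $r$ about $o$.

\begin{lemma}\label{lem:outermost}
Let $\nu$ be a compactly supported probability measure on the space of double wedges such that $\int\kappa_r(W)\,d\nu(W)$ does not depend on $r>0$. Among the double wedges in the support of $\nu$ whose apex is farthest from $o$, at least one is tangential.
\end{lemma}
\begin{proof}
Suppose not, and let $D\in(0,\infty]$ be the largest distance of an apex. The boundary lines of a non-tangential double wedge are strictly closer to $o$ than its apex. By compactness there is $0<r<D$ such that every $W$ in the support with apex outside the closed disk of radius $r$ is non-tangential and has both boundary lines crossing the open disk.

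Put $\kappa_\infty(W)=\lim_{r'\to\infty}\kappa_{r'}(W)$. This is $\angle W/\pi$ if the apex is finite and the Euclidean angle is $\angle W$, and it is $0$ for a strip. By bounded convergence, $\int(\kappa_r-\kappa_\infty)(W)\,d\nu(W)=0$.

If the apex lies in the closed disk, the inscribed angle theorem gives $\kappa_r(W)=\kappa_\infty(W)$. If it is finite and outside, then $W$ meets the circle in two arcs, with central angles $a_1>a_2>0$ satisfying $a_1-a_2=2\angle W$. Hence $\kappa_r(W)=(a_1+a_2)/2\pi>\kappa_\infty(W)$. If the apex is at infinity, then $W$ is a strip that meets the circle, and the same strict inequality holds. The last two cases together have positive probability, a contradiction.
\end{proof}

\subsection{From masses to chains of lines}\label{subsection:chains}

Denote by $(\varphi,t)$ the oriented line consisting of the points
\[
s(\cos\varphi,\sin\varphi)+t(-\sin\varphi,\cos\varphi),\qquad s\in\mathbb{R}.
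\]
A double wedge with finite apex is swept out by turning a line $(\varphi,t)$ counterclockwise to a line $(\varphi',t')$, where $0<\varphi'-\varphi<\pi$. It has two such descriptions, which differ by adding $\pi$ to both angles and negating $t$ and $t'$.

Suppose that $\varphi'-\varphi=\alpha$ and that the apex $p$ has coordinate $s$ on the first line. Let $\psi$ be the angle between $op$ and the bisector of the double wedge, and put $Q=|p|^2\cos2\psi$. Then
\begin{equation}\label{eq:Q}
Q=c(s^2-t^2)+2st\sin\alpha,\qquad t'=ct-s\sin\alpha .
\end{equation}
The double wedge is tangential exactly when $Q\le-c|p|^2$. Note that $Q$ and $|p|$ depend only on $(t,t')$.

We say that a triple $(f,g,a)$ is \emph{admissible} if $a\in\mathbb{R}$, $f$ is an odd Lipschitz function, $g$ is an even smooth function, both are $2\pi$-periodic, and there is a sequence of integers $M\to\infty$ along which
\[
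M\alpha\to a\pmod{2\pi},\qquad f(\tau+M\pi)=f(\tau),\qquad g(\tau+M\pi)=-g(\tau).
\]
Put $h(\tau,t)=f(\tau)+t\,g(\tau)$. Consider a sequence of lines $L_i=(i\alpha,t_i)$, $i\in\mathbb{Z}$. Let $W_i$ be the double wedge from $L_i$ to $L_{i+1}$, let $p_i$ be its apex, and let $Q_i$ be its value of $Q$. The sequence is a \emph{chain} for the triple if there are numbers $\tau_i=\tau_0+ia$ with
\begin{equation}\label{eq:chain}
Q_i=h(\tau_{i+1},t_{i+1})-h(\tau_i,t_i)\qquad\text{for all }i\in\mathbb{Z}.
\end{equation}
A chain is \emph{critical} if $W_0$ is tangential and $|p_i|\le|p_0|$ for all $i$.

\begin{lemma}\label{lem:reduction}
If $\beta$ is universal, then every admissible triple has a critical chain.
\end{lemma}
\begin{proof}
Let $\W$ be the compact space of double wedges with $\sigma(W)=\beta$, that is, with spherical angle $\alpha$. For $W\in\W$, let $\rho$ be the sine of the spherical distance from the apex to $o$. Constants $C,C'$ below are independent of $M$.

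\smallskip\noindent\emph{Step 1: three charges of total zero.}
Let $\lambda_0=\frac{\pi}{\sin\alpha}(3z_3^2-1)\sigma$. If $W\in\W$ has apex $p$, it consists of the points $p\cos\theta+u_\omega\sin\theta$ with $0<\theta<\pi$ and $|\omega|<\alpha/2$, where $u_\omega\perp p$ is the unit vector at angle $\omega$ from the bisector. In these coordinates $d\sigma=\sin\theta\,d\theta\,d\omega/2\pi$. Moreover $p_3^2=1-\rho^2$ and $u_\omega\cdot o=\rho\cos(\omega-\psi)$, where $\psi$ is now measured on the sphere. Integration gives $\int_W z_3^2\,d\sigma=(\alpha+\rho^2\sin\alpha\cos2\psi)/3\pi$, so
\begin{equation}\label{eq:lambda0}
\lambda_0(W)=\rho^2\cos2\psi .
\end{equation}
Central projection preserves right angles with lines through $o$. Hence $\lambda_0(W)\le-c\rho^2$ for every tangential $W\in\W$.

Next, a $2\pi$-periodic Lipschitz function $K$ of the polar angle defines a charge $dK$ of total zero on the circle of radius $r$ about $o$. A double wedge with apex inside this circle meets it in two arcs, and its charge is $H(\varphi',t')-H(\varphi,t)$, where
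\begin{equation}\label{eq:H}
H(\varphi,t)=K(\varphi+b)+K(\varphi+\pi-b),\qquad b=\arcsin(t/r).
\end{equation}
Fix $M$ in the given sequence and take $r=1$. Let $\lambda_1$ be the charge with $K(\theta)=f(M\theta)/2$. Let $\lambda_2$ be the charge with $K'(\theta)=g(M\theta)/2$ and $K(\theta+\pi)=-K(\theta)$. For $W\in\W$ with $\rho\le1/2$ we have $|t|,|t'|\le2\rho$ and $\varphi'-\varphi=\alpha+O(\rho)$. So~\eqref{eq:H} gives
\begin{equation}\label{eq:expansion}
\begin{split}
\lambda_1(W)&=f(M\varphi+M\alpha)-f(M\varphi)+O_M(\rho),\\
\lambda_2(W)&=t'g(M\varphi+M\alpha)-t\,g(M\varphi)+O_M(\rho^2).
\end{split}
\end{equation}
Choose $C_M\ge M$ bounding the implied constants, and so large that on all of $\W$
\[
|\lambda_1(W)|\le C+C_M\rho,\qquad|\lambda_2(W)|\le C\rho+C_M\rho^2 .
\]
Choose $\eps>0$ with $C_M\sqrt\eps\le1/M$, and put
\[
\lambda=\lambda_0-\eps\lambda_1-\sqrt\eps\,\lambda_2,\qquad Z=\{W\in\W:\lambda(W)=0\}.
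\]

\smallskip\noindent\emph{Step 2: duality.}
No charge $\lambda'$ of total zero is strictly positive on all of $Z$. Otherwise $\lambda$ and $\lambda'$ would have no common zero on $\W$. By compactness this would persist after averaging them smoothly over small rotations, which produces charges $w\sigma$ and $w'\sigma$ with smooth densities of mean zero. For small $\xi>0$, the masses $\sigma$, $(1+\xi w)\sigma$ and $(1+\xi w')\sigma$ would then show that $\beta$ is not universal.

Thus the charges of total zero define a linear subspace of $C(Z)$ that misses the open cone of positive functions. By the Hahn--Banach and Riesz theorems, some probability measure $\nu_M$ on $Z$ annihilates this subspace. Applying this to $\kappa-\kappa(\Proj)\sigma$, we get
\begin{equation}\label{eq:dual}
\int\kappa(W)\,d\nu_M(W)=\beta\,\kappa(\Proj)\qquad\text{for every charge }\kappa .
\end{equation}
Since $f$ is odd and $g$ is even, $\lambda$ is invariant under reflection in the horizontal axis. By averaging, we may assume that $\nu_M$ is invariant too.

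\smallskip\noindent\emph{Step 3: localization.}
If $W\in Z$ is tangential, then
\[
c\rho^2\le|\lambda_0(W)|\le C\eps+(C+1/M)\rho\sqrt\eps+\rho^2/M .
\]
For large $M$ this implies $\rho\le C'\sqrt\eps$. By~\eqref{eq:dual} and Lemma~\ref{lem:outermost}, the same bound holds on the whole support of $\nu_M$.

Dilate the plane by the factor $1/\sqrt\eps$; from now on $t$ and $t'$ refer to the dilated lines. Give each double wedge one of its two descriptions at random, with equal probabilities, and label it with $\tau=M\varphi\bmod2\pi$. The apexes stay in a fixed disk. Hence a subsequence of the resulting distributions converges weakly to a compactly supported distribution $\nu$ of labeled double wedges of Euclidean angle $\alpha$.

Divide the equation $\lambda(W)=0$ by $\eps$ and use~\eqref{eq:lambda0} and~\eqref{eq:expansion}. The errors tend to zero uniformly, and so
\begin{equation}\label{eq:limit}
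Q=h(\tau+a,t')-h(\tau,t)\qquad\text{on the support of }\nu .
\end{equation}
Also, $\int\kappa_r(W)\,d\nu=\beta$ for every $r>0$, by~\eqref{eq:dual} and continuity.

\smallskip\noindent\emph{Step 4: the pairs $(\tau,t)$ and $(\tau+a,t')$ have the same distribution under $\nu$.}
We first claim that, for integers $N\ne0$ and $0\le j\le|N|$,
\begin{equation}\label{eq:moments}
\int e^{\ii N\varphi'}t'^{\,j}\,d\nu_M=\int e^{\ii N\varphi}t^j\,d\nu_M .
\end{equation}
If $j+N$ is odd, both sides vanish because the two descriptions are equally likely. Otherwise, apply~\eqref{eq:dual} to the real and imaginary parts of $K(\theta)=e^{\ii N\theta}$ on a large circle. By~\eqref{eq:H}, $H(\varphi,t)$ is a nonzero constant times $e^{\ii N\varphi}T_{|N|}(t/r)$, where $T_{|N|}$ is the Chebyshev polynomial. Its coefficient of degree $j$ is nonzero, and the identity holds for all large $r$. Comparing coefficients of $r^{-j}$ proves the claim.

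For $N=0$, equation~\eqref{eq:moments} holds for every $j$, because reflection followed by a change of description exchanges $t$ and $t'$. Now take $N=nM$ with $n$ and $j$ fixed. We have $M\varphi'-M\varphi\to a$ modulo $2\pi$ uniformly, since $M\sqrt\eps\to0$. Therefore
\[
\int e^{\ii n(\tau+a)}t'^{\,j}\,d\nu=\int e^{\ii n\tau}t^j\,d\nu\qquad(n\in\mathbb{Z},\ j\ge0),
\]
and the Stone--Weierstrass theorem completes this step.

\smallskip\noindent\emph{Step 5: the chain.}
By Lemma~\ref{lem:outermost}, the support of $\nu$ contains a tangential double wedge with outermost apex. Let its data be $(\tau_0,t_0,t_1)$. By Step~4 and compactness, whenever $(\tau,t,t')$ occurs in the support, so do triples of the form $(\tau+a,t',\ast)$ and $(\tau-a,\ast,t)$. Extending in both directions gives numbers $t_i$, $i\in\mathbb{Z}$. By~\eqref{eq:limit}, the lines $(i\alpha,t_i)$ form a critical chain.
\end{proof}

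\subsection{Excluding critical chains}\label{subsection:excluding}

The next lemma describes one step along a sequence of lines $L_i=(i\alpha,t_i)$. It does not use~\eqref{eq:chain}.

\begin{lemma}\label{lem:step}
Suppose that $t_i=\cos\omega$ with $0\le\omega\le\pi/2$, and that $p_i$ lies in the closed unit disk. Write its coordinate on $L_i$ as $s=\sin\omega-d$, where $0\le d\le2\sin\omega$. Then
\[
Q_i\le-\cos(\alpha+2\omega)-2d\sin\alpha\cos\omega,\qquad t_{i+1}=\cos(\omega+\alpha)+d\sin\alpha .
\]
If $\omega\le\alpha$, then also $Q_i\ge-\cos(\alpha-2\omega)$. Equality here forces $|p_i|=1$ and $t_{i+1}=\cos(\alpha-\omega)$. The same statements hold for $p_{i-1}$, $Q_{i-1}$ and $t_{i-1}$, with $s=-\sin\omega+d$.
\end{lemma}
\begin{proof}
Let $F(s)$ be the expression for $Q$ in~\eqref{eq:Q}, with $t=\cos\omega$. Then $F(\pm\sin\omega)=-\cos(\alpha\pm2\omega)$ and
\[
F(\sin\omega)-F(s)=d\,\bigl(c(\sin\omega+s)+2\sin\alpha\cos\omega\bigr)\ge2d\sin\alpha\cos\omega .
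\]
If $\omega\le\alpha$, then $F$ is strictly increasing on $[-\sin\omega,\sin\omega]$, because $F'(-\sin\omega)=2\sin(\alpha-\omega)\ge0$. The values of $t_{i+1}$ come from~\eqref{eq:Q}. Reflection gives the last assertion.
\end{proof}

Suppose now that all the $p_i$ lie in the closed unit disk, that $|p_0|=1$, and that $W_0$ is tangential. After negating all the $t_i$ if necessary, which changes no $Q_i$, we can write
\begin{equation}\label{eq:tilts}
t_0=\cos\delta,\quad t_1=\cos\delta',\quad \delta,\delta'\ge0,\quad\delta+\delta'=\alpha,\quad Q_0=-\cos(\delta-\delta').
\end{equation}
We call $\delta$ and $\delta'$ the \emph{tilts} of $L_0$ and $L_1$; they are the angles that these lines make with the unit circle. The point $p_0$ has coordinate $-\sin\delta$ on $L_0$ and $\sin\delta'$ on $L_1$. Lemma~\ref{lem:step} shows that
\begin{equation}\label{eq:localmin}
Q_{-1}\ge Q_0\qquad\text{and}\qquad Q_1\ge Q_0 .
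\end{equation}
In case of equality, the neighboring double wedge is again tangential with apex on the unit circle, and the two tilts occur in it in the opposite order.

\begin{lemma}\label{lem:general}
If $\beta\notin\{1/4,1/3\}$, then some admissible triple has no critical chain.
\end{lemma}
\begin{proof}
If $\beta=m/q$ in lowest terms, then $q\ge5$. If $\beta$ is irrational, choose any integer $q\ge5$ with $(q-2)c>2$. In both cases there are even integers $M\to\infty$ with $M\alpha\to a:=2\pi/q$ modulo $2\pi$. Let $g=0$. Let $f$ be the odd $2\pi$-periodic piecewise linear function with slope $(q-1)/a$ on $(-a/2,a/2)$ and slope $-1/a$ on the rest of $(-\pi,\pi)$. This triple is admissible.

In any chain, $Q_i=f(\tau_i+a)-f(\tau_i)$ has period $q$. A suitable period reads
\[
\underbrace{-1,\dots,-1}_{q-2},\,x,\,x',\qquad\text{where }x,x'\ge-1\text{ and }x+x'=q-2 .
\]
Suppose that the chain is critical, and put $R=|p_0|^2$. We have $|Q_i|\le R$ for all $i$, and $-1\le Q_0\le-cR$. Therefore
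\begin{equation}\label{eq:R}
\frac{q-2}{2}\le\max\{x,x'\}\le R\le\frac1c .
\end{equation}
This is impossible if $(q-2)c>2$. That inequality holds by choice when $\beta$ is irrational, and by direct calculation when $\beta=1/5$ or $1/6$. It also holds when $q\ge7$ and $q-2m\ge2$, since then $(q-2)c\ge(q-2)\sin(\pi/q)\ge5\sin(\pi/7)>2$.

There remains the case $q=2m+1\ge5$. Here $c=\sin(\pi/2q)\ge3/(2q)$, so $R\le2q/3$ and
\begin{equation}\label{eq:x}
\min\{x,x'\}\ge q-2-R>-1 .
\end{equation}
Each of $x$ and $x'$ thus has a smaller neighbor in the sequence, and~\eqref{eq:localmin}, applied after scaling, forces $Q_0=-1$. By the equality case of~\eqref{eq:localmin}, the tilts alternate between $\delta$ and $\delta'$ along the entire run of values $-1$ that contains $Q_0$. This run has odd length $q-2$, so one of its two end lines has tilt $\delta$ and the other has tilt $\delta'$.

Say $\delta\le\delta'$, so that $R\cos(\alpha-2\delta)=1$. By Lemma~\ref{lem:step}, the value just beyond the end line of tilt $\delta$ is at most
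\[
-R\cos(\alpha+2\delta)=1-2Rc\cos2\delta .
\]
That value is $x$ or $x'$, so~\eqref{eq:x} gives $q-3\le R(1-2c\cos2\delta)$. By~\eqref{eq:R} we have $\cos(\alpha-2\delta)\le2/3$. Hence $\alpha-2\delta>\pi/4$ and $2\delta<\pi/4$. Since $\sqrt2\,c<1$, it follows that
\[
q-3<R(1-\sqrt2\,c)\le\frac1c-\sqrt2\le\frac{2q}{3}-\sqrt2 .
\]
Thus $q<9-3\sqrt2<5$, a contradiction.
\end{proof}

For $\beta=1/4$ we use the linear term of $h$. We show that a critical chain must contain five consecutive concurrent lines, and that~\eqref{eq:chain} forbids this.

\begin{lemma}\label{lem:quarter}
If $\beta=1/4$, then the triple $f(\tau)=\frac{1}{\sqrt2}\sin6\tau$, $g(\tau)=\frac15\cos3\tau$, $a=\pi/4$ is admissible and has no critical chain.
\end{lemma}
\begin{proof}
Here $\alpha=\pi/4$, and the integers $M\equiv1\pmod 8$ show that the triple is admissible. Suppose that there is a critical chain, and put $\rho=|p_0|$. We have $f(\tau+a)-f(\tau)=-\sin(6\tau+\pi/4)$, which has absolute value at least $1/\sqrt2$ at some $\tau_i$. Since $|Q_i|\le\rho^2$ and $|t_i|\le\rho$, equation~\eqref{eq:chain} gives $\rho^2+2\rho/5\ge1/\sqrt2$. Hence $\rho>1/2$.

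We claim that, for $j=-1$ or $j=-2$, the sum $\Sigma=Q_j+Q_{j+1}+Q_{j+2}+Q_{j+3}$ satisfies
\begin{equation}\label{eq:window}
\rho\,|t_j+t_{j+4}|\le-2\Sigma,
\end{equation}
and that $\Sigma=0$ only if $p_j=\dots=p_{j+3}$.

The claim is purely geometric. To prove it we may scale so that $\rho=1$, assume~\eqref{eq:tilts}, and reflect so that $\delta'\le\pi/8$. We then take $j=-1$. Put $d_{\pm1}=|p_{\pm1}-p_0|$ and $\omega_0=\delta'+\alpha\in[\pi/4,3\pi/8]$. Lemma~\ref{lem:step} gives
\begin{align*}
Q_{-1}&\le-\cos(\alpha+2\delta)-d_{-1},& t_{-1}&=\cos(\delta+\alpha)+d_{-1}/\sqrt2,\\
Q_1&\le-\cos(\alpha+2\delta')-d_1,& t_2&=\cos\omega_0+d_1/\sqrt2 .
\end{align*}
So $t_2=\cos\omega$ for some $0\le\omega\le\omega_0$. Apply the lemma once more, on $L_2$, and call its parameter $d_2$. As $\alpha+2\omega_0\le\pi$ and $\sqrt2\cos(3\pi/8)>1/2$, we get
\[
Q_2\le-\cos(\alpha+2\omega_0)-d_2/2,\qquad t_3=\cos(\omega+\alpha)+d_2/\sqrt2 .
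\]
The angles $\alpha+2\delta$ and $\alpha+2\delta'$ add up to $\pi$, and so do $\delta-\delta'$ and $\alpha+2\omega_0$. The cosines therefore cancel in $\Sigma$, leaving
\[
-\Sigma\ge d_{-1}+d_1+d_2/2 .
\]
Next, $\cos(\delta+\alpha)=-\cos(\omega_0+\alpha)$ and
\[
0\le\cos(\omega+\alpha)-\cos(\omega_0+\alpha)\le2\sin\frac{\omega_0-\omega}{2}\le\frac{\cos\omega-\cos\omega_0}{\sin(\pi/8)}\le2d_1 .
\]
Hence $0\le t_{-1}+t_3\le d_{-1}+2d_1+d_2\le-2\Sigma$. If $\Sigma=0$, then $d_{-1}=d_1=d_2=0$ and $\omega=\omega_0$. In that case $p_{\pm1}=p_0$, and both $p_0$ and $p_2$ have coordinate $\sin\omega_0$ on $L_2$. This proves the claim.

Summing~\eqref{eq:chain} over the four indices gives $\Sigma=-(t_j+t_{j+4})g(\tau_j)$. With~\eqref{eq:window} we obtain $0\le-\Sigma\le\frac{2}{5\rho}(-\Sigma)\le\frac45(-\Sigma)$. So $\Sigma=0$, and $L_j,\dots,L_{j+4}$ all pass through $p_0$.

Renumber these lines from $0$ to $4$. For some $\theta$ we have
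\[
t_i=\rho\sin(\theta-i\pi/4),\qquad Q_i=u_{i+1}-u_i,\quad\text{where}\quad u_i=-\frac{\rho^2}{\sqrt2}\sin(2\theta-i\pi/2).
\]
By~\eqref{eq:chain}, the number $u_i-f(\tau_i)-t_ig(\tau_i)$ is the same for $i=0,1,2,3$. Put $v_i=\sin(6\tau_0-i\pi/2)$. Then $f(\tau_i)=v_i/\sqrt2$ and $g(\tau_i)=\frac15(-1)^i\cos(3\tau_0-i\pi/4)$. Taking the alternating sum of the four equal numbers, we find
\[
0=\sum_{i=0}^3(-1)^it_ig(\tau_i)=\frac{2\rho}{5}\sin(\theta-3\tau_0).
\]
Thus $\theta\equiv3\tau_0\pmod\pi$, and the four numbers are
\[
-\Bigl(\frac{\rho^2+1}{\sqrt2}\pm(-1)^i\frac{\rho}{10}\Bigr)v_i ,
\]
with a common choice of the sign $\pm$. They add up to zero, so each of them is zero. But the bracket is positive and the $v_i$ do not all vanish, a contradiction.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
A number $\beta\in(0,1)$ is universal if and only if $\beta\in\{1/3,1/2,2/3\}$. For every other $\beta$ there are three masses, with smooth positive densities with respect to $\sigma$, such that no double wedge has measure $\beta$ in all three.
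\end{theorem}
\begin{proof}
The three values are universal by Lemma~\ref{lem:positive}. For any other value we may assume that $\beta<1/2$. Lemmas~\ref{lem:general} and~\ref{lem:quarter} provide an admissible triple with no critical chain, so $\beta$ is not universal by Lemma~\ref{lem:reduction}. The proof of that lemma uses universality only in Step~2, and only for masses of the form $\sigma$, $(1+\xi w)\sigma$, $(1+\xi w')\sigma$ with smooth positive densities. Some triple of this form is therefore a counterexample.
\end{proof}

\section{Counterexamples for points and lines}\label{section:discrete}

In this section we pass to finite sets by sampling. To allow $k$ to be much smaller than $n$, we first construct a single triple of masses that defeats all small fractions.

\subsection{Thin double wedges}

The following construction is explicit and independent of Section~\ref{section:negative}. As in the orthogonal partition problem of~\cite{MS}, the obstruction is a second-order term with positive mean.

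\begin{lemma}\label{lem:thin}
There are masses $\mu_2,\mu_3$ and constants $\beta_0,\gamma\in(0,1/2)$ such that every double wedge $W$ with $\sigma(W)\le\beta_0$ satisfies
\[
\max_{i=2,3}|\mu_i(W)-\sigma(W)|\ge\gamma\,\sigma(W).
\]
\end{lemma}
\begin{proof}
For a smooth even function $w$ on $\Sphere^2$ and an orthonormal pair $(p,u)$, put
\[
F_w(p,u)=\frac12\int_0^\pi w(p\cos\theta+u\sin\theta)\sin\theta\,d\theta .
\]
If $W$ has apex $p$, then $\int_Ww\,d\sigma/\sigma(W)$ is the average of $F_w(p,u)$ over the directions $u$ of $W$. By compactness it suffices to find $w$ and $w'$ of mean zero such that $F_w$ and $F_{w'}$ have no common zero. We can then take $\mu_2=(1+\xi w)\sigma$ and $\mu_3=(1+\xi w')\sigma$ for small $\xi>0$.

Let $\rho^2=1-p_3^2$ and $X=2u_3^2-\rho^2$, so that $|X|\le\rho^2$. The functions $w_1=3z_3^2-1$ and $w_2=3+6w_1-15z_3^4$ have mean zero. Direct integration gives
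\[
F_{z_3^2}=\tfrac13(p_3^2+2u_3^2),\qquad F_{z_3^4}=\tfrac1{15}(3p_3^4+12p_3^2u_3^2+8u_3^4),
\]
and hence
\[
F_{w_1}=X,\qquad F_{w_2}=\rho^4+2\rho^2X-2X^2 .
\]
Thus $F_{w_2}\ge\rho^4/4$ when $|X|\le\rho^2/4$. Moreover, $F_{w_2}\ge G(X)$ always, where $G(X)=X^2$ for $X\ge0$ and $G(X)=-3X^2$ for $X\le0$.

Choose a smooth $\pi$-periodic function $A$ of mean zero such that $G(A)$ has positive mean $2\eta$. A tall narrow peak on a slightly negative background will do. Choose a smooth $\pi$-periodic function $B$ of mean zero with $G(A)+B\ge\eta$. Let $w_3$ and $w_4$ be $A$ and $B$, regarded as functions of the longitude, multiplied by an even smooth bump function of $z_3$ supported near $0$. With the bump suitably normalized, for $\rho\le1/2$ we have
\[
F_{w_3}=A(\varphi)+O(\rho),\qquad F_{w_4}=B(\varphi)+O(\rho),
\]
where $\varphi$ is the longitude of $u$.

Put $w=w_1-\eps w_3$ and $w'=w_2+\eps^2w_4$, and suppose that $F_w(p,u)=0$. Then $X=O(\eps)$. If $\rho^2\ge C\eps$ for a large constant $C$, we get $F_{w'}\ge C^2\eps^2/4-O(\eps^2)>0$. Otherwise $X=\eps(A(\varphi)+O(\sqrt\eps))$, and
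\[
F_{w'}\ge\eps^2\bigl(G(A(\varphi))+B(\varphi)-O(\sqrt\eps)\bigr)>0
\]
for small $\eps$.
\end{proof}

\subsection{$3$-colored point sets and line arrangements}

Double wedges have bounded VC-dimension, so the relative approximation theorem~\cite{LLS,HS} applies to them. It gives a constant $C_0$ with the following property. Let $\mu$ be a mass, let $0<b,\zeta\le1/2$, and let $n\ge C_0\log(1/b)/(\zeta^2b)$. With positive probability, a set $P$ of $n$ independent samples from $\mu$ satisfies
\begin{equation}\label{eq:sample}
\Bigl|\frac{|P\cap W|}{n}-\mu(W)\Bigr|\le\zeta\max\{b,\mu(W)\}\qquad\text{for every double wedge }W .
\end{equation}

\begin{theorem}\label{thm:discrete}
There is a constant $C$ such that the following holds for every $\delta>0$ and all $n\ge n_0(\delta)$. Suppose that $\min\{k,n-k\}\ge C\log n$ and that $k/n$ differs from each of $1/3$, $1/2$ and $2/3$ by at least $\delta$. Then there is a set of $n$ red, $n$ green and $n$ blue points in general position such that no double wedge contains exactly $k$ points of each color.
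\end{theorem}
\begin{proof}
By taking complements we may assume that $k\le n/2$. We sample the three color classes independently from three masses. Almost surely the points are in general position and have distinct $x$-coordinates.

Suppose first that $k/n\le\beta_0/2$. Use the masses $\mu_1=\sigma,\mu_2,\mu_3$ of Lemma~\ref{lem:thin}, with $b=k/n$ and $\zeta=\gamma/10$. If $C\ge C_0/\zeta^2$, we can choose all three samples to satisfy~\eqref{eq:sample}. A double wedge $W$ with $k$ points of each color would then have $|\mu_i(W)-b|\le2\zeta b$ for $i=1,2,3$. This gives $b/2\le\sigma(W)\le\beta_0$ and $|\mu_i(W)-\sigma(W)|\le4\zeta b<\gamma\sigma(W)$, contrary to the lemma.

Otherwise $k/n$ lies in the compact set $J$ of numbers in $[\beta_0/2,1/2]$ at distance at least $\delta$ from $1/3$ and $1/2$. For each $\beta\in J$, Theorem~\ref{thm:main} and the compactness of $\Sphere^2\times\Sphere^2$ give three masses and a number $\eta_\beta\in(0,1/2)$ such that $\max_i|\mu_i(W)-\beta|\ge2\eta_\beta$ for all $W$. Finitely many of the intervals $(\beta-\eta_\beta,\beta+\eta_\beta)$ cover $J$. Choose one that contains $k/n$, and apply~\eqref{eq:sample} to its three masses with $b=1/2$ and $\zeta=\eta_\beta$. This is possible once $n\ge n_0(\delta)$. A double wedge with $k$ points of each color would have $|\mu_i(W)-\beta|<2\eta_\beta$ for all $i$, a contradiction.
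\end{proof}

Under point-line duality, the lines crossed by a segment correspond to the points in a double wedge that contains no vertical line. After a slight perturbation, one of any two complementary double wedges is of this kind. Theorems~\ref{thm:rounding} and~\ref{thm:discrete} therefore give the following.

\begin{corollary}\label{cor:lines}
Consider simple arrangements of $n$ red, $n$ green and $n$ blue lines. If $3$ divides $n$, then in every such arrangement some segment crosses exactly $n/3$ lines of each color or exactly $2n/3$ lines of each color. If $n$ and $k$ are as in Theorem~\ref{thm:discrete}, then in some such arrangement no segment crosses exactly $k$ lines of each color.
\end{corollary}

\section{Concluding remarks}\label{section:conclusion}

The question of~\cite{source} is now settled for masses. For finite sets, two narrow ranges remain open: $2\le\min\{k,n-k\}<C\log n$, and the values of $k$ within $o(n)$ of $n/3$, $n/2$ or $2n/3$ that are not covered by Theorem~\ref{thm:rounding}. In particular, we do not know whether $k=2$ always works.

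Our counterexamples also apply to the problem of B\'ar\'any and Matou\v{s}ek~\cite{BM}. Lift the masses of Theorem~\ref{thm:main} to centrally symmetric probability measures on the sphere. A sector of a $2$-fan with measure $\beta/2$ in all three would project to a double wedge with measure $\beta$. Hence, for every $\theta\in(0,1/2)\setminus\{1/6,1/4,1/3\}$, there are three measures on $\Sphere^2$ with smooth positive densities that no $2$-fan splits simultaneously in the ratio $\theta:(1-\theta)$. This contradicts the main claim of~\cite{Ziv}. For small $\theta$, the contradiction already follows from the direct computation in Lemma~\ref{lem:thin}. The values $\theta=1/3$ and $\theta=1/2$ are always attainable~\cite{BM}, so only $\theta=1/6$ and $\theta=1/4$ are not decided by these results.

\end{document}
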